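\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Energy thresholds for resonant and aperiodic discrete breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A discrete breather is a periodic oscillation of an anharmonic lattice which does not spread. For an anharmonic potential of order $r$, heuristic arguments predict that breather energies stay away from zero from the dimension $d_c=4/(r-2)$ on. We prove a threshold for Klein--Gordon and Fermi--Pasta--Ulam lattices with no hypothesis on bifurcations, resonances or periodicity. If $d\ge d_*=\max\{d_c,\,6/(r-2)-2\}$, the peak energies reached by the individual sites add up to at least a fixed positive constant, for every non-zero solution. A small breather of period $T$ therefore has energy at least $c/(1+T)$, even if some of its harmonics lie in the phonon band. A version of the result is uniform in the size of a finite lattice, and smooth asymmetric potentials are treated for $d\ge2$. For $r\ge3$ one has $d_*=d_c$. For $r<3$ the two differ, and breathers at the centre of the band show that $d_*$ is the critical dimension of the class of forces considered.
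\end{abstract}

\section{Introduction}

Discrete breathers are excitations of an anharmonic lattice which oscillate periodically and remain localized. Their existence is known for weakly coupled oscillators \cite{MA} and for broad classes of hard potentials \cite{AKK}. Flach, Kladko and MacKay \cite{FKM} asked whether they can be excited with arbitrarily little energy, and Kastner \cite{Ka} extended the analysis to potentials whose leading anharmonic term has any real exponent $r>2$. For a $d$-dimensional lattice with a phonon band, these authors find that a breather of small amplitude $A$ has energy of order $A^{2-d(r-2)/2}$. With $d_c=4/(r-2)$, they conclude that
\begin{itemize}
\item if $d<d_c$ and the anharmonicity has a suitable sign, breather energies come arbitrarily close to zero,
\item if $d\ge d_c$, they are bounded from below by a positive constant.
\end{itemize}

The derivation rests on the hypothesis that small breathers bifurcate from a plane wave at the edge of the band. It says nothing about \emph{resonant} breathers, which have a harmonic inside the band, or about localized motions that are not periodic. Such solutions are regarded as non-generic \cite{Fl}, but a lower bound for all localized excitations has to cover them.

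Weinstein \cite{We} proved the dichotomy for ground states of the discrete nonlinear Schr\"odinger equation. Bambusi, Paleari and Penati \cite{BPP} constructed Klein--Gordon breathers of small energy for $d\le2$ and $3\le r<2+4/d$. Lower bounds for Klein--Gordon lattices with a power nonlinearity follow from Strichartz estimates, which show that all solutions of small energy disperse. This requires $r\ge8$ for $d=1$ \cite{SK}, and $r\ge14/3$, $r\ge26/7$, $r>10/3$ for $d=2,3,4$ \cite{CI}. The predicted critical exponents are $6$, $4$, $10/3$ and $3$. In particular, the quartic potential in two dimensions is out of reach of that method. We know of no published proof at the predicted exponents for Klein--Gordon or Fermi--Pasta--Ulam (FPU) lattices.

The present article adds three things. First, the threshold and the amplitude law are proved as lower bounds at the predicted exponents in dimensions one to four, for solutions with arbitrary time dependence. The bounded quantity is the sum over the sites of their peak energies, which for a breather of period $T$ is at most a constant times $1+T$ times the energy. Second, the estimate holds on finite time intervals and finite lattices, where it limits the lifetime and the localization of excitations below the threshold. Third, the critical dimension is determined for every $r$, within the class of anharmonic forces of size $O(|\xi|^{r-1})$. It is
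\begin{equation}\label{dstar}
d_*=\max\Big\{\frac4{r-2},\ \frac6{r-2}-2\Big\},
\end{equation}
which exceeds $d_c$ when $r<3$.

Section \ref{s:eom} fixes the class of systems. Section \ref{s:thr} establishes the threshold for $d\ge d_*$, and section \ref{s:no} gives breathers of arbitrarily small energy for $d<d_*$. Section \ref{s:sum} collects the results and their limitations.

\section{Equations of motion}\label{s:eom}

The lattice is either $(\Z/L\Z)^d$ or $\Z^d$; in the second case we set $L=\infty$. Site $n$ carries $x_n,p_n\in\R^f$. With $\nabla_jx_n=x_{n+e_j}-x_n$, the Hamiltonian is
\[
H=\sum_n\Big[\tfrac12|p_n|^2+V(x_n)+\sum_{j=1}^dW(\nabla_jx_n)\Big].
\]
The potentials are $C^1$ and vanish at the origin. Their gradients satisfy
\begin{equation}\label{hyp}
|V'(\xi)-\mu^2\xi|+|W'(\xi)-\xi|\le K|\xi|^{r-1}\qquad(|\xi|\le1)
\end{equation}
for some $r>2$. We assume that either $\mu>0$ (Klein--Gordon type) or $\mu=0$ and $V\equiv0$ (FPU type). No sign or convexity condition is imposed. In the notation of \cite{Ka}, $r=r_1$. A finite FPU lattice is described in its centre-of-mass frame, $\sum_nx_n=0$.

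Let $m(D)$ denote the Fourier multiplier with symbol $m(k)$. If $m$ is smooth, $m(D)$ is a convolution with a summable kernel. Put $Bx=(\mu x,\nabla_1x,\dots,\nabla_dx)$. Then $B^*B=\mu^2-\Delta=\Omega^2$, where $\Omega=\omega(D)$ and
\[
\omega(k)^2=\mu^2+\varepsilon(k),\qquad \varepsilon(k)=\sum_j(2-2\cos k_j).
\]
The phonon band is $[\mu,\omega_{\max}]$, with $\omega_{\max}^2=\mu^2+4d$. The equations of motion are the case $a=G=0$ of
\begin{equation}\label{eom}
\dot x=p+a,\qquad \dot p=-\Omega^2x-B^*b+G,
\end{equation}
where $b=(\mu^{-1}V'(x)-\mu x,\,W'(\nabla_1x)-\nabla_1x,\dots,W'(\nabla_dx)-\nabla_dx)$. The first entry of $b$ is zero if $\mu=0$. In the variables $y=(Bx,p)$ and $h=(b,a)$, equation \eqref{eom} reads
\begin{equation}\label{eomy}
\dot y=\Lambda(y+h)+(0,G),\qquad \Lambda(u,p)=(Bp,-B^*u).
\end{equation}
The operator $\Lambda$ is skew-adjoint, its symbol has norm $\omega(k)$, and $\Lambda^3=-\Omega^2\Lambda$. We call $y\in\ell^2$ \emph{admissible} if $\Lambda^2y=-\Omega^2y$. Every square-summable $(Bx,p)$ is admissible, and so is $\Lambda h$ for $h\in\ell^2$. For admissible $y$ on $\Z^d$,
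\begin{equation}\label{pm}
e^{t\Lambda}y=e^{it\Omega}y_++e^{-it\Omega}y_-,\qquad y_\pm=\tfrac12(y\mp i\Omega^{-1}\Lambda y),\qquad\|y_\pm\|_2\le\|y\|_2 .
\end{equation}

By a solution on a time interval $I$ we mean one with $y\in C^1(I;\ell^2)$, so that $H$ is finite and conserved. The words ``non-zero'' and ``periodic'' refer to $y$. Since $\frac12|y_n|^2$ is the harmonic energy at site $n$, we define the \emph{profile}, the \emph{amplitude} and the \emph{peak energy} by
\[
A_n=\sup_{t\in I}|y_n(t)|,\qquad A=\sup_nA_n,\qquad \E=\tfrac12\sum_nA_n^2 .
\]
Below, $c$ and $C$ are positive constants which depend only on $d,f,\mu,K,r$ unless stated otherwise. They never depend on $L$ or $I$. There is such a constant $A_0\le1$ for which $A\le A_0$ implies
\begin{equation}\label{basic}
\tfrac14\|y\|_2^2\le H\le\|y\|_2^2,\qquad |h_n|\le C|y_n|^{r-1}\le|y_n|,\qquad\|\dot y\|_2\le C\|y\|_2 .
\end{equation}
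If $y$ has period $T$, then $A_n^2\le T^{-1}\int_0^T|y_n|^2dt+2\int_0^T|y_n||\dot y_n|\,dt$. Summing over $n$ gives, for $A\le A_0$,
\begin{equation}\label{per}
\tfrac12H\le\E\le C(1+T)H .
\end{equation}

\section{Systems with an energy threshold}\label{s:thr}

\subsection{Main ideas of this section}

Put $\sigma_d=\max\{4/d,\,6/(d+2)\}$. The condition $d\ge d_*$ is the same as $r-2\ge\sigma_d$. For $d\le4$ one has $\sigma_d=4/d$, and the condition is $d\ge d_c$.

\begin{theorem}\label{t1}
Assume \eqref{hyp} and $d\ge d_*$. Let $\sigma=\sigma_d$, $\rho=2+\sigma$ and
\[
\E_*(A)=c\,A^{2-2(r-2)/\sigma}.
\]
For suitable $c$ and $C$, every non-zero solution with $A\le A_0$ has the following properties.
\begin{enumerate}
\item[(i)] If $|I|\le L$ and $\E<\E_*(A)$, then $\int_I\sum_n|y_n|^\rho\,dt\le C\E^{\rho/2}$.
\item[(ii)] If $L=\infty$ and $I$ is unbounded, then $\E\ge\E_*(A)$.
\end{enumerate}
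\end{theorem}

The exponent in $\E_*$ is non-positive, and $\E\ge A^2/2$. Hence on $\Z^d$ every non-zero solution on an unbounded interval, whatever its amplitude, has $\E\ge\min\{c,A_0^2/2\}$. For $d\le4$ the exponent is $2-d(r-2)/2$, the one predicted in \cite{FKM,Ka}.

The proof divides the Brillouin zone into two parts. Near the wave vectors of zero group velocity, waves disperse as fast as in the continuum. Elsewhere they may disperse more slowly, which causes the loss in \cite{SK,CI}. But these waves move, so each site feels them only briefly. The peak energy converts this information into a space-time bound. The pairing of a local smoothing estimate with a supremum in time is borrowed from the work of Kenig, Ponce and Vega on the Korteweg--de Vries equation \cite{KPV}.

We write $\|\cdot\|_\alpha$ for the norm of $\ell^\alpha$, a prime for the dual exponent, and
\[
\|y\|_{\alpha,\beta}=\big\|\,\|y_n\|_{L^\beta(I)}\big\|_{\ell^\alpha}.
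\]
Thus $\|y\|_{2,\infty}^2=2\E$. Up to the end of section \ref{s:fin}, $\sigma$ may be any fixed number with $\sigma\ge\sigma_d$, and
\[
\rho=2+\sigma,\qquad q=\max\{1,2/\sigma\},\qquad \frac1s=\frac12-\frac1{2q}.
\]
The theorem will follow from a linear inequality.

\begin{proposition}\label{p1}
Let $(x,p)$ solve \eqref{eom} on $I=[0,\tau]$, $\tau\le L$, with $G=0$ and arbitrary continuous $h$. If $L<\infty$ and $\mu=0$, let $\sum_nx_n=0$. If $\|y\|_{2,\infty}+\|h\|_{2,\infty}\le M$, then
\begin{equation}\label{lin}
\|y\|_{\rho,\rho}\le C\Big(M+\|h\|_{\rho',\rho'}+M^{1-2/\rho}\|h\|_{s',2}^{2/\rho}\Big).
\end{equation}
\end{proposition}

In sections \ref{s:crit}--\ref{s:high} the lattice is $\Z^d$, and $\mathcal Dh(t)=\int_0^te^{(t-t')\Lambda}\Lambda h(t')\,dt'$.

\subsection{Band edge and saddle point modes}\label{s:crit}

The critical points of $\omega$ are the points of $\{0,\pi\}^d$, except for $k=0$ when $\mu=0$. At each of them the Hessian is diagonal with entries $\pm1/\omega$. Fix a smooth function $0\le\chi\le1$ which equals $1$ near these points and is supported in small neighbourhoods of them.

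\begin{lemma}\label{l1}
For admissible $y^0$,
\[
\|\chi(D)e^{t\Lambda}y^0\|_{\rho,\rho}\le C\|y^0\|_2,\qquad\|\chi(D)\mathcal Dh\|_{\rho,\rho}\le C\|h\|_{\rho',\rho'} .
\]
\end{lemma}

\begin{proof}
Let $m$ be smooth and supported in these neighbourhoods. By stationary phase \cite[ch.~VIII]{St}, the kernel of $m(D)e^{it\Omega}$ is $O((1+|t|)^{-d/2})$, uniformly in $n$. Interpolating with the $\ell^2$ bound and using $d\sigma\ge4$, we get
\[
\|m(D)e^{it\Omega}\|_{\rho'\to\rho}\le C(1+|t|)^{-d\sigma/(2\rho)}\le C|t|^{-2/\rho}.
\]
By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-2/\rho}$ maps $L^{\rho'}(\R)$ to $L^\rho(\R)$. Together with \eqref{pm}, this gives the second estimate. The first follows from the $TT^*$ argument with $m=\chi^2$.
\end{proof}

\subsection{Propagating modes}\label{s:prop}

The remaining modes are controlled by a resolvent bound with a factor that vanishes at the critical points.

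\begin{lemma}\label{l2}
For $1\le j\le d$ and $z\notin\R$, $\ \|\sin D_j\,(-\Delta-z)^{-1}\|_{s'\to s}\le C$.
\end{lemma}

\begin{proof}[Proof for $s=\infty$]
Let $j=1$ and $k=(k_1,k')$. The operator is a convolution in $n_1$ with operators $\mathcal T(n_1)$ acting on the other coordinates. The symbol of $\mathcal T(n_1)$ is
\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{in_1k_1}\sin k_1}{\varepsilon(k_1,k')-z}\,dk_1=\frac i2\,\mathrm{sgn}(n_1)\,w^{|n_1|},
\]
where $|w|<1$ and $w+w^{-1}=2+\varepsilon(0,k')-z$. Hence the kernel is bounded by $1/2$, which is the claim. We also obtain
\begin{equation}\label{slice}
\|\mathcal T(n_1)\|_{2\to2}\le\tfrac12. \qedhere
\end{equation}
\end{proof}

This covers $d\le2$. The case $s<\infty$ is proved in section \ref{s:high}. Let $P=1-\chi(D)$.

\begin{lemma}\label{l3}
For admissible $y^0$,
\[
\|Pe^{t\Lambda}y^0\|_{s,2}\le C\|y^0\|_2,\qquad\|P\mathcal Dh\|_{s,2}\le C\|h\|_{s',2}.
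\]
\end{lemma}

\begin{proof}
Extend $h$ by zero outside $I$, and let $\tilde h(\lambda)$ be its Laplace transform, $\mathrm{Re}\,\lambda>0$. The transform of $P\mathcal Dh$ is $\mathcal R(\lambda)\tilde h(\lambda)$, where
\[
\mathcal R(\lambda)=P(\lambda-\Lambda)^{-1}\Lambda=(\lambda+\Lambda)\,P\Lambda\,(\Omega^2+\lambda^2)^{-1}.
\]
The symbol of $P\Lambda$ is smooth and vanishes on all of $\{0,\pi\}^d$. For $\mu=0$ and $k=0$ this is because the symbol of $\Lambda$ vanishes there. By Taylor's formula and a partition of unity, it can be written as $\sum_jm_j(k)\sin k_j$ with smooth $m_j$. Lemma \ref{l2} thus bounds $\|\mathcal R(\lambda)\|_{s'\to s}$ for non-real $\lambda$ with $|\lambda|\le2\omega_{\max}$. For larger $|\lambda|$ we use $\|\mathcal R(\lambda)\|_{2\to2}\le1$ and $s'\le2\le s$. Plancherel's theorem on the line $\mathrm{Re}\,\lambda=\epsilon$ and Minkowski's inequality give
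\[
\|e^{-\epsilon t}P\mathcal Dh\|_{s,2}\le C\big\|\,\|\mathcal R\tilde h\|_s\big\|_{L^2}\le C\big\|\,\|\tilde h\|_{s'}\big\|_{L^2}\le C\|h\|_{s',2}.
\]
The second estimate follows as $\epsilon\to0$.

For the first estimate, we claim that for every interval $\Gamma$
\begin{equation}\label{shell}
\int_{\varepsilon(k)\in\Gamma}|\sin k_j|\,|\hat\varphi(k)|^2dk\le C|\Gamma|\,\|\varphi\|_{s'}^2 .
\end{equation}
If $s=\infty$, use $|\hat\varphi|\le\|\varphi\|_1$ and the substitution $k_j\mapsto2\cos k_j$. If $s<\infty$, Stone's formula and Lemma \ref{l2} give $\|\sin D_j\,1_\Gamma(-\Delta)\|_{s'\to s}\le C|\Gamma|$, and $\mathrm{sgn}(\sin D_j)$ is bounded on $\ell^s$ by the theorem of M.~Riesz. This proves \eqref{shell}.

The function $\omega(1-\chi)^2$ is Lipschitz and vanishes on $\{0,\pi\}^d$, so it is at most $C\sum_j|\sin k_j|$. Let $\Gamma\subset[\alpha,2\alpha]$ with $\alpha>0$. The condition $\omega\in\Gamma$ confines $\varepsilon$ to an interval of length at most $4\alpha|\Gamma|$. Hence \eqref{shell} gives
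\[
\|1_\Gamma(\Omega)P\varphi\|_2^2\le C|\Gamma|\,\|\varphi\|_{s'}^2 .
\]
By dyadic subdivision this holds for all intervals $\Gamma$. By duality and H\"older's inequality, $\|wP1_\Gamma(\Omega)\|_{2\to2}^2\le C|\Gamma|$ for every weight $w$ with $\|w\|_{2q}=1$.

Kato's criterion \cite[Theorem XIII.25]{RS} states that a bound $\|Z1_\Gamma(\Omega)\|^2\le C|\Gamma|$ for all intervals implies $\int_\R\|Ze^{it\Omega}\varphi\|_2^2\,dt\le2\pi C\|\varphi\|_2^2$. Apply it to $Z=wP$, take the supremum over $w$, and use \eqref{pm}.
\end{proof}

\subsection{Higher spatial dimensions}\label{s:high}

We now prove Lemma \ref{l2} for $d\ge3$. Even without the factor $\sin D_j$, the estimate is due to Taira \cite{Ta} for $d=3$ and to Chen \cite{Ch} for $d\ge5$. For $d=4$, the bound in \cite{Ch} has a logarithmic loss at the exponent we need. We therefore give a direct proof, which covers all $d\ge3$. Like \cite{KM}, it uses integrals of products of Bessel functions.

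Since the spaces $\ell^\alpha$ are nested, we may take $\sigma=\sigma_d$. Then $q=3/2$ for $d=3$, $q=2$ for $d=4$, and $q=(d+2)/3$ for $d\ge5$. By the discrete Hardy--Littlewood--Sobolev inequality in $n_1$, it suffices to show that
\begin{equation}\label{goal}
\|\mathcal T(n_1)\|_{s'\to s}\le C(1+|n_1|)^{-2/s}.
\end{equation}
By complex conjugation we may assume $\mathrm{Im}\,z>0$. For a union $U$ of at most four intervals of the circle, let
\[
J_U(t,m)=\frac1{2\pi}\int_Ue^{imk+2it\cos k}\,dk .
\]
We write $J$ if $U$ is the whole circle. The formula $(-\Delta-z)^{-1}=i\int_0^\infty e^{it(z+\Delta)}dt$ bounds the kernel of $\mathcal T(n_1)$ by
\begin{equation}\label{prod}
\sum_\pm\int_0^\infty|J(t,n_1\pm1)|\prod_{j=2}^d|J(t,n_j)|\,dt .
\end{equation}
Every factor is at most $1$, and $|J(t,m)|\le t^{|m|}/|m|!$. So the range $t\le\max\{1,|n_1|/8\}$ contributes $O(e^{-c|n_1|})$. We cut the remaining range into intervals $[R,2R]$ with $R\ge1$.

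Let $\theta(k)=\frac2\pi\,\mathrm{dist}(k,\{\pm\frac\pi2\})$. Uniformly in $m$, for $t\in[R,2R]$,
\begin{equation}\label{two}
|J_U|\le C(R\delta)^{-1/2}\ \text{ if }\theta\ge\delta\text{ on }U,\qquad
\int_\R|J_U|^2dt\le C\delta\ \text{ if }\theta\le\delta\le\tfrac12\text{ on }U .
\end{equation}
The first bound is van der Corput's lemma \cite[ch.~VIII]{St}, which also gives $|J|\le CR^{-1/3}$. The second is Plancherel's theorem in the variable $2\cos k$. If $\alpha\ge CR^{-1/2}$, split $J$ at $\theta=\delta$, with $\delta$ a large multiple of $1/(R\alpha^2)$, and apply Chebyshev's inequality. This yields
\begin{equation}\label{weak}
\big|\{t\in[R,2R]:|J|>\alpha\}\big|\le C\min\{R,\ R^{-1}\alpha^{-4}\},
\end{equation}
a bound which is trivial for smaller $\alpha$.

For $d=3$ and $d\ge5$, integrating \eqref{weak} up to $\alpha=CR^{-1/3}$ gives $\int_R^{2R}|J|^ddt\le CR^{1-q}$. By H\"older's inequality and summation over $R$, the expression \eqref{prod} is at most $C(1+|n_1|)^{1-q}$. Interpolation with \eqref{slice} gives \eqref{goal}, because $(q-1)/q=2/s$.

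For $d=4$ we have $s=4$. Let $U_l=\{2^{-l-1}<\theta\le2^{-l}\}$ and $\gamma_l=1_{U_l}(D_2)$ for $l\ge0$. The kernel of $\mathcal T(n_1)\gamma_l$ is bounded by \eqref{prod} with $J(t,n_2)$ replaced by $J_{U_l}(t,n_2)$. By \eqref{two}, on $[R,2R]$ this factor is at most $C\alpha$, where $\alpha=(2^l/R)^{1/2}$, and its $L^2$ norm is at most $C2^{-l/2}$. By \eqref{weak},
\[
\int_{|J|>\alpha}|J|^3dt\le\frac C{R\alpha},\qquad\int_{|J|\le\alpha}|J|^6dt\le\frac{C\alpha^2}R .
\]
Hence $\int_R^{2R}|J(t,m)|^3|J_{U_l}(t,n_2)|\,dt\le C/R$ for all $m$, $n_2$ and $l$. The product of the other three factors is at most the sum of their cubes. So the kernel of $\mathcal T(n_1)\gamma_l$ is $O((1+|n_1|)^{-1})$, and \eqref{goal} holds for $\mathcal T(n_1)\gamma_l$, uniformly in $l$.

The sets $U_l$ are dyadic intervals about $\pm\pi/2$. The Littlewood--Paley theorem on $\Z$ \cite{EG} therefore gives $\|\varphi\|_\beta\asymp\|(\sum_l|\gamma_l\varphi|^2)^{1/2}\|_\beta$ for $1<\beta<\infty$. With Minkowski's inequality and $\gamma_l^2=\gamma_l$,
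\[
\|\mathcal T(n_1)\varphi\|_4^2\le C\sum_l\|\mathcal T(n_1)\gamma_l\varphi\|_4^2\le\frac C{1+|n_1|}\sum_l\|\gamma_l\varphi\|_{4/3}^2\le\frac{C\|\varphi\|_{4/3}^2}{1+|n_1|}.
\]
This is \eqref{goal}, and Lemma \ref{l2} is proved. \qed

\subsection{Infinite and finite systems}\label{s:fin}

\begin{proof}[Proof of Proposition \ref{p1}]
First let $L=\infty$, and allow a term $G$ with $\int_I\|G\|_2\,dt\le M$. By \eqref{eomy},
\[
y(t)=e^{t\Lambda}y(0)+\int_0^te^{(t-t')\Lambda}(0,G(t'))\,dt'+\mathcal Dh(t).
\]
Lemmas \ref{l1} and \ref{l3}, with Minkowski's inequality for the middle term, give
\[
\|\chi(D)y\|_{\rho,\rho}\le C(M+\|h\|_{\rho',\rho'}),\qquad\|Py\|_{s,2}\le C(M+\|h\|_{s',2}).
\]
We have $1/q+2/s=1$ and $q\sigma\ge2$, and $P$ has a summable kernel. Therefore
\[
\|Py\|_{\rho,\rho}^\rho\le\sum_n\sup_t|(Py)_n|^\sigma\int_I|(Py)_n|^2dt\le\|Py\|_{q\sigma,\infty}^\sigma\|Py\|_{s,2}^2\le CM^\sigma\|Py\|_{s,2}^2 .
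\]
As $\sigma/\rho=1-2/\rho$, inequality \eqref{lin} follows.

Now let $L<\infty$. Then $\|x\|_{2,\infty}\le CLM$. For $\mu>0$ this is immediate. For $\mu=0$, write $x_n=L^{-d}\sum_m(x_n-x_{n+m})$ and express each difference as a sum of at most $dL$ translates of the $\pm\nabla_jx$.

Extend all sequences periodically to $\Z^d$. Let $\zeta_n=\zeta(n/L)$, where $\zeta\in C_c^\infty(\R^d)$ equals $1$ on $[0,1]^d$. Then $(\zeta x,\zeta p)$ solves \eqref{eom} on $\Z^d$, with $\zeta h$ in place of $h$ and with
\[
G=[\Omega^2,\zeta]x+[B^*,\zeta]b .
\]
First and second differences of $\zeta_n$ are $O(L^{-1})$ and $O(L^{-2})$, and its support meets a bounded number of periods. In terms of norms over one period,
\[
\|G\|_2\le CL^{-1}\Big(\sum_j\|\nabla_jx\|_2+\|b\|_2\Big)+CL^{-2}\|x\|_2\le CM/L .
\]
Since $\tau\le L$, we get $\int_I\|G\|_2\,dt\le CM$. The sequence $Y=(B(\zeta x),\zeta p)$ satisfies $|Y_n|\le C(|y_n|+L^{-1}|x_n|)$, so $\|Y\|_{2,\infty}\le CM$. It coincides with $y$ on $\{0,\dots,L-1\}^d$. The first part of the proof, applied to $Y$, gives \eqref{lin}.
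\end{proof}

\subsection{Energy thresholds for discrete breathers}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t1}]
For (i), let $M=2\sqrt{2\E}$. Take a compact subinterval of $I$, which we write as $[0,\tau]$, and let $S=\|y\|_{\rho,\rho}$ on it. By \eqref{basic}, $|h_n|\le\kappa|y_n|^{\rho-1}$ with $\kappa=CA^{r-\rho}$. Since $|y_n|^{\rho-1}\le A_n^{\sigma/2}|y_n|^{\rho/2}$ and $1/s'=1/(2q)+1/2$, H\"older's inequality gives
\begin{equation}\label{hb}
\|h\|_{\rho',\rho'}\le\kappa S^{\rho-1},\qquad\|h\|_{s',2}\le\kappa M^{\sigma/2}S^{\rho/2}.
\end{equation}
With $X=S/M$ and $\eta=\kappa M^\sigma$, Proposition \ref{p1} becomes
\[
X\le C\big(1+\eta X^{\rho-1}+\eta^{2/\rho}X\big).
\]
The hypothesis $\E<\E_*(A)$ says that $A^{r-\rho}\E^{\sigma/2}<c^{\sigma/2}$. For small $c$, the number $\eta$ is then so small that $X=2C$ violates the inequality. As $X$ is continuous in $\tau$ and vanishes at $\tau=0$, we have $X<2C$ for all $\tau$. This proves (i).

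For (ii), suppose that $\E<\E_*(A)$. By (i), $\|y(t_i)\|_\rho\to0$ along some sequence of times. Since $|y_n(t_i)|\le A_n$ and $\sum_nA_n^2<\infty$, dominated convergence gives $\|y(t_i)\|_2\to0$. By \eqref{basic} and conservation of energy, $H=0$ and $y\equiv0$, a contradiction.
\end{proof}

Combining part (ii) with \eqref{per} gives a bound on the Hamiltonian itself.

\begin{corollary}\label{c1}
Let $d\ge d_*$. Every non-zero solution on $\Z^d$ with period $T$ and $A\le A_0$ satisfies
\[
H\ge\frac{c}{1+T}\,A^{2-2(r-2)/\sigma_d}\ge\frac c{1+T}.
\]
\end{corollary}

If at most $m$ harmonics of the frequency $2\pi/T$ lie in the band, then $T\le2\pi(m+1)/(\omega_{\max}-\mu)$, and so $H\ge c/(1+m)$. The non-resonant breathers are the case $m=0$. The restriction $A\le A_0$ can be dropped from the bound $H\ge c/(1+T)$ if $W$, and $V$ when $\mu>0$, are bounded below by a positive multiple of $\min\{|\xi|^2,1\}$. Indeed, $A>A_0$ then forces $H$ to exceed a fixed constant, which depends on that multiple.

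On a finite lattice there are periodic orbits of arbitrarily small energy, so a threshold can only concern localized solutions. We measure localization by the participation number
\[
\Pi=\sup_{t\in I}\big(\|y(t)\|_2/\|y(t)\|_\rho\big)^{2\rho/\sigma}.
\]
It equals the number of excited sites when these all have the same $|y_n|$. We have $\|y\|_\rho^\rho\ge H^{\rho/2}\,\Pi^{-\sigma/2}$, so part (i), applied to a subinterval of length $\min\{|I|,L\}$, gives the following.

\begin{corollary}\label{c2}
Let $d\ge d_*$ and $L\le\infty$. A non-zero solution with $A\le A_0$ and $\E<\E_*(A)$ satisfies
\[
\min\{|I|,L\}\le C\,(\E/H)^{\rho/2}\,\Pi^{\sigma/2}.
\]
\end{corollary}

Let $d\le4$. On the infinite lattice, an excitation below the threshold can keep $\E\asymp H$ and stay on $\Pi$ sites only for a time $O(\Pi^{2/d})$. On a finite lattice, a solution of period $T$ with $A\le A_0$ and $H<c/(1+T)$ must have $\Pi\ge c_TL^{d/2}$. Any better localized breather obeys a threshold which does not depend on $L$.

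For $d=2$ the power of $L$ is optimal. Take $f=1$, even potentials and even $L\ge4$. Put $x_n=(-1)^{n_1}\xi(t)$ on the diagonal $n_1=n_2$, and $x_n=0$ elsewhere. The forces on the sites off the diagonal cancel, so this is a solution if $\ddot\xi+V'(\xi)+4W'(\xi)=0$. It has bounded period, arbitrarily small energy and $\Pi\le3L$.

\subsection{Intuitive understanding}

The two terms in $\sigma_d$ have a simple heuristic meaning. A wave packet of amplitude $A$ can be held together only if the spread of its phonon frequencies is at most of the order of the anharmonic shift $A^{r-2}$.

At a band edge, this requires a width $A^{-(r-2)/2}$ in every direction, and hence an energy $A^{2-(r-2)d/2}$. At $k=(\frac\pi2,\dots,\frac\pi2)$, the function $\varepsilon$ is linear along the diagonal and cubic across it. A standing packet there needs length $A^{-(r-2)}$ but only width $A^{-(r-2)/3}$, and hence an energy $A^{2-(r-2)(d+2)/3}$. For $d\ge5$ the second packet is the cheaper one. Arguments confined to the band edges cannot detect it.

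\subsection{Generalizing to asymmetric potentials}

A cubic term in the potential gives $r=3$ in \eqref{hyp}, so Theorem \ref{t1} applies only for $d\ge4$. The prediction of \cite{FKM} for generic smooth potentials is nevertheless $d_c=2$. We prove this by a normal form in the manner of Shatah \cite{Sh}. In this subsection the constants may depend on $V$ and $W$.

\begin{theorem}\label{t2}
Let $d\ge2$, and let $V$ and $W$ satisfy \eqref{hyp} and be $C^4$ near the origin.
\begin{enumerate}
\item[(i)] If $\mu>0$, then Theorem \ref{t1} and its corollaries hold with $r=4$.
\item[(ii)] If $V\equiv0$, then for every $T_0$ there is $c(T_0)>0$ such that every non-zero solution on $\Z^d$ with period $T\le T_0$ and $A\le A_0$ has $H\ge c(T_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Absence of three-phonon resonances.} As is known in kinetic theory \cite{Sp},
\begin{equation}\label{sub}
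\omega(k+k')<\omega(k)+\omega(k')\qquad\text{if }\omega(k),\omega(k')>0 .
\end{equation}
To see this, note that $\omega(k)$ is the length of $v(k)=(\mu,2|\sin\frac{k_1}2|,\dots,2|\sin\frac{k_d}2|)$. Entrywise, $v(k+k')\le v(k)+v(k')$, with strict inequality in each entry where both terms are non-zero. If there is no such entry, $v(k)$ and $v(k')$ are orthogonal and the triangle inequality is strict. This proves \eqref{sub}. Since $\omega$ is even, none of the sums $\pm\omega(k)\pm\omega(k')\pm\omega(k+k')$ vanishes as long as the three frequencies are positive.

\emph{Normal form.} In case (i) put $\psi=0$. In case (ii) let $0\le\psi\le1$ be smooth, equal to $1$ near $k=0$, and supported in $\{\omega\le\pi/T_0\}$. Write $y=(u,p)$, $y^{\rm lo}=\psi(D)y$ and $y^{\rm hi}=y-y^{\rm lo}$. The sequence
\[
z=(1-\psi(D))(\Omega^{-2}B^*u,\,p)
\]
is a smooth multiplier of $y$, and $y^{\rm hi}=(Bz_1,z_2)$. It satisfies $\dot z=\Lambda_0z+N$, where
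\[
\Lambda_0z=(z_2,-\Omega^2z_1),\qquad N=(0,-(1-\psi(D))B^*b).
\]
We have $b=b_2(y,y)+O(|y|^3)$ at each site, with a symmetric bilinear map $b_2$. Let $N_2(z,z)$ be $N$ with $b$ replaced by $b_2(y^{\rm hi},y^{\rm hi})$. This is a translation-invariant bilinear map with a smooth symbol. In case (ii), $\hat z$ vanishes near $0$, so we can cut off the symbol smoothly near $k=0$ and $k'=0$ without changing $N_2(z,z)$. It already vanishes near $k+k'=0$.

Consider the equation
\[
\Phi(\Lambda_0z,z')+\Phi(z,\Lambda_0z')-\Lambda_0\Phi(z,z')=-N_2(z,z').
\]
For each $(k,k')$, it is a finite linear system for the symbol of $\Phi$, with eigenvalues $i(\pm\omega(k)\pm\omega(k')\pm\omega(k+k'))$. These do not vanish on the support of the right-hand side. So there is a smooth solution with the same support, and $\Phi$ has a summable kernel. On a finite lattice we apply $\Phi$ to periodic extensions.

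Then $\tilde z=z+\Phi(z,z)$ satisfies
\[
\dot{\tilde z}=\Lambda_0\tilde z+\big[N-N_2(z,z)+\Phi(N,z)+\Phi(z,N)\big].
\]
The Fourier transform of the bracket is supported in that of $1-\psi$, where $B\Omega^{-2}$ has a smooth symbol. So the bracket has the form $(\tilde a,-B^*\tilde b)$, with $\tilde h=(\tilde b,\tilde a)$ a smooth multiplier of it. Thus $\tilde z$ solves \eqref{eom} with $G=0$. Put $\tilde y=(B\tilde z_1,\tilde z_2)$. Using $\alpha\beta\le\alpha^2+\beta^2$ and $\alpha^2\beta\le\alpha^3+\beta^3$, we find a summable sequence $g\ge0$ with
\begin{equation}\label{nf}
|\tilde y-y^{\rm hi}|\le g*|y|^2,\qquad|\tilde h|\le g*\big(|y|^3+|y^{\rm lo}|\,|y|+|y^{\rm lo}|^2\big).
\end{equation}

\emph{Case (i).} Here $y^{\rm lo}=0$. For small $A_0$, the norms $\|\cdot\|_{\rho,\rho}$ and $\|\cdot\|_{2,\infty}$ of $\tilde y$ and $y$ are comparable. By Young's inequality, $\tilde h$ obeys \eqref{hb} with $r=4$, and $\|\tilde h\|_{2,\infty}\le C\|y\|_{2,\infty}$. Apply Proposition \ref{p1} to $\tilde y$ and continue as in section \ref{s:main}.

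\emph{Case (ii).} Constants may now depend on $T_0$. Let $y^{(l)}$ and $h^{(l)}$ be the Fourier coefficients in time, and $\nu=2\pi/T$. Then $(il\nu-\Lambda)y^{(l)}=\Lambda h^{(l)}$. For $l\ne0$, this gives $|\hat y^{(l)}|\le|\hat h^{(l)}|$ on the support of $\psi$, where $\omega\le\nu/2$. For $l=0$, admissibility gives $\Omega^2y^{(0)}=\Lambda^2h^{(0)}$, and so the same bound holds almost everywhere.

Take $I=[0,mT]$ with $m\in\mathbb N$. Let $S=\|y\|_{4,4}$ and $M=\|y\|_{2,\infty}$, and suppose that $M\le1$. By Parseval's identity and H\"older's inequality,
\[
\|y^{\rm lo}\|_{2,2}\le\|h\|_{2,2}\le CS^2,\qquad\|y^{\rm lo}\|_{4,4}\le CM^{1/2}S .
\]
With \eqref{nf}, we obtain
\[
S\le\|\tilde y\|_{4,4}+CM^{1/2}S,\qquad\|\tilde h\|_{4/3,4/3}\le CS^3,\qquad\|\tilde h\|_{1,2}\le CMS^2,
\]
and $\|\tilde y\|_{2,\infty}+\|\tilde h\|_{2,\infty}\le CM$. Proposition \ref{p1} with $\sigma=2$ shows that $X_m=S/M$ satisfies
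\[
X_m\le C\big(1+M^2X_m^3+M^{1/2}X_m\big).
\]
Let $X_*=\max\{2C,T_0^{1/4}\}$. If $M$ is small enough, no $X_m$ lies in $[X_*,2X_*]$. But $X_m=m^{1/4}X_1$ and $0<X_1\le T_0^{1/4}$, so this sequence must enter that interval. Hence $M$ is bounded from below, and \eqref{per} completes the proof.
\end{proof}

\section{Systems with no energy threshold}\label{s:no}

We now show that $d_*$ cannot be lowered. Take $f=2$, identify $\R^2$ with $\mathbb C$, and let $\mu>0$ and
\[
W(\xi)=\tfrac12|\xi|^2,\qquad V(\xi)=\tfrac12\mu^2|\xi|^2+Q(|\xi|).
\]
For a real sequence $\phi$, the rotating wave $x_n=e^{i\nu t}\phi_n$ is a solution if
\begin{equation}\label{stat}
(\mu^2-\nu^2-\Delta)\phi_n+Q'(|\phi_n|)\,\mathrm{sgn}\,\phi_n=0 .
\end{equation}
For bounded $\nu$ and small $\phi$, both $H$ and $\E$ are at most $C\|\phi\|_2^2$.

The case $d<d_c$ is covered by Weinstein's theorem \cite{We}. It states that, for $r-2<4/d$ and every $\mathcal N>0$, the functional $\sum_{n,j}|\nabla_j\phi_n|^2-\frac2r\sum_n|\phi_n|^r$ attains a negative minimum on $\|\phi\|_2^2=\mathcal N$. Replacing $\phi$ by $|\phi|$, we may take the minimizer real. It satisfies $-\Delta\phi-|\phi|^{r-2}\phi=-\lambda\phi$ with $0<\lambda\le\mathcal N^{(r-2)/2}$. So it solves \eqref{stat} with $Q(\alpha)=-\alpha^r/r$ and $\nu^2=\mu^2-\lambda$, and its energy tends to zero with $\mathcal N$.

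In the same way, the cubic standing waves of Jenkinson and Weinstein \cite{JW} have energy of order $A^{2-d}$. They show that the power of $A$ in Theorem \ref{t1} is optimal for $r=4$ and $d=2,3$.

The second term in \eqref{dstar} comes from resonant breathers. The anisotropic profile used below follows the construction of embedded eigenvalues by Ionescu and Jerison \cite{IJ}; see \cite{Cu} for its extension to lattice operators.

\begin{theorem}\label{t3}
Let $d<6/(r-2)-2$ and $v\in\R$. There is a potential $V$ of the above form, smooth away from the origin and satisfying \eqref{hyp}, with
\[
V(\xi)=\tfrac12\mu^2|\xi|^2+\frac vr|\xi|^r+O(|\xi|^N)\qquad\text{for every }N,
\]
whose lattice has non-zero solutions of frequency $\nu=\sqrt{\mu^2+2d}$ with $H$ and $\E$ arbitrarily small.
\end{theorem}

\begin{proof}
For $n\in\R^d$, let $m=n_1+\dots+n_d$, and let $n^\perp$ be the component of $n$ orthogonal to $(1,\dots,1)$. For $R\in\mathbb N$, put
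\[
F=R^2+m^2+|n^\perp|^6,\qquad w=F^{-1/(2(r-2))}.
\]
Then $w^{r-2}=F^{-1/2}$. Derivatives of $F$ of order $i\le3$ are $O(F^{1-i/6})$, uniformly in $R$. Hence $F$ changes by a bounded factor over unit distances, and third derivatives of $w$ are $O(wF^{-1/2})$. Moreover $\sum_j\partial_jF=2dm$, so that $\sum_j\partial_jw=O(wF^{-1/2})$. Taylor's formula gives
\begin{equation}\label{key}
\Big|\sum_j(w_{n+e_j}-w_{n-e_j})\Big|\le Cw_n^{r-1}.
\end{equation}
Since $2/(r-2)>(d+2)/3$, comparison with an integral and rescaling give
\[
\sum_nw_n^2\le CR^{(d+2)/3-2/(r-2)}\longrightarrow0\qquad(R\to\infty).
\]
Both bounds persist if each $w_n$ is multiplied by a factor in $[1,1+F(n)^{-1/2}]$. Choosing these factors one after another, we arrange that the numbers $w_n$, taken over all pairs $(R,n)$, are distinct. They accumulate only at $0$.

Let $\phi_n=c_mw_n$, where $c_m=\sqrt2\cos(\pi m/2+\pi/4)$. Then $c_m=\pm1$ and $c_{m-1}=-c_{m+1}$. For $\nu^2=\mu^2+2d$, equation \eqref{stat} becomes
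\[
Q'(w_n)=c_mc_{m+1}\sum_j(w_{n+e_j}-w_{n-e_j}).
\]
This prescribes $Q'$ at distinct points $\alpha_1,\alpha_2,\dots$, which are isolated in $(0,\infty)$. By \eqref{key}, the value prescribed at $\alpha_i$ is $O(\alpha_i^{r-1})$.

Define $Q'(\alpha)$ as $v\alpha^{r-1}$ plus one smooth bump at each $\alpha_i$, of the height $O(\alpha_i^{r-1})$ needed to produce that value. Take the supports disjoint, contained in $[\alpha_i/2,2\alpha_i]$, and of length at most $2^{-i}e^{-1/\alpha_i}$. Then \eqref{hyp} holds. With $Q(0)=0$, the bumps contribute $O(\alpha^N)$ to $Q(\alpha)$ for every $N$. For this single potential, every $R\in\mathbb N$ gives a solution.
\end{proof}

For example, for $r=5/2$ one has $d_c=8$ and $d_*=10$, and Theorem \ref{t3} applies in dimensions $8$ and $9$.

The force constructed here is continuous, but it oscillates rapidly near the origin and need not be Lipschitz there. Alternatively, each $\phi$ above solves a lattice with a pure power $v_n|\xi|^r/r$, whose coefficients $v_n$ depend on the site and are bounded uniformly in $R$. The proof of Theorem \ref{t1} uses only the bound \eqref{hyp} on the anharmonic forces, so it covers such lattices, and $d_*$ is optimal for them as well.

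\section{Summary of the results}\label{s:sum}

For lattices with a phonon band and anharmonic forces of size $O(|\xi|^{r-1})$, three cases occur.
\begin{enumerate}
\item[(i)] $d\ge d_*$. Every non-zero solution on $\Z^d$ has a peak energy above a fixed threshold, whatever its time dependence. Small breathers of period $T$, resonant or not, have $H\ge c/(1+T)$. On finite lattices the threshold for localized solutions is uniform in the size. For $d\le4$, and for $r\ge3$, this is the whole predicted range $d\ge d_c$. Smooth asymmetric potentials have a threshold for $d\ge2$, which in the FPU case is proved for solutions of bounded period.
\item[(ii)] $d<d_c$. Band edge breathers of arbitrarily small energy exist for suitable potentials, as was known \cite{We,BPP}.
\item[(iii)] $d_c\le d<d_*$, which requires $d\ge5$ and $r<3$. The class contains lattices with breathers of arbitrarily small energy at the centre of the band, contrary to what the band edge argument suggests.
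\end{enumerate}
Two questions remain open here. The bound on $\E$ is independent of the period, but the bound on $H$ is not; a period-independent bound on $H$ follows from \cite{SK,CI} only for the larger exponents quoted in the introduction. And we have not decided whether case (iii) occurs for a translation-invariant pure power. Lattices without a phonon band, and those with $\mu=0$ and $V\not\equiv0$, are outside the scope of this article.

\end{document}
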